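\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[all]{xy}

\title[Minimal globular realization as a deformation retract]{Minimal globular
realization as a deformation retract of the flow of directed paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmN}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vN}{\overrightarrow{N}}
\newcommand{\dtop}{\mathbf{Flow}}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\glob}{\mathrm{Glob}}
\newcommand{\Lg}{\mathrm{Lg}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
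\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
Gaucher realized every precubical set as a flow with one globular cell per cube.
His functor depends on choices and is determined up to S-homotopy. We show that
a canonical realization of this size is a natural strong deformation retract of
the flow of all natural directed paths, by a deformation which commutes with
concatenation. This holds for every presheaf on every category of cubes, without
any cofibrancy hypothesis. For precubical sets, the number of cells is the least
possible, the realization is characterized up to isomorphism, and it comes from
a globular decomposition of the geometric realization itself. As an application,
we prove that the natural realization of symmetric transverse sets is not
projectively cofibrant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Presentation of the results}

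The executions of a concurrent system described by a precubical set $K$ can be
organized in two ways. One can take the directed paths, or $d$-paths, between
the vertices of the geometric realization $|K|$. Parametrized by length as in
\cite{Raussen}, they form a flow $\vN(K)$, that is, a topological category
without identities. Its path spaces are in general infinite-dimensional. One can
also glue cofibrant models of the cubes, which gives the flow $|K|_{flow}$ of
\cite{Gprocess}. The main theorem of \cite{Gsmall} (Theorem~4.2.4 and
Corollary~4.2.5 there) replaces $|K|_{flow}$, up to natural S-homotopy
equivalence, by a flow with one globular cell per cube of positive dimension.
The attaching maps are chosen inductively among homotopy equivalences. The
resulting flow comes from a globular complex which is homotopy equivalent
to $|K|$.

Later work related the two approaches. Ziemia\'nski proved that the space of
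$d$-paths between two vertices of a precubical set is homotopy equivalent to its
subspace of tame paths \cite[Theorem~6.1]{Z2}. His deformation is functorial,
but it is built for one length at a time. Gaucher \cite{Gnatural} introduced the
natural realization $|K|_{nat}$, which involves no choice but is not cellular.
He deduced that each path space of $|K|_{flow}$ has the homotopy type of the
corresponding space of $d$-paths. In \cite{Gtransverse,Gthick} he extended the
comparison of $|K|_{flow}$ with $|K|_{nat}$ to presheaves on a thick category of
cubes, such as symmetric precubical sets and symmetric transverse sets. There
the comparison is a zigzag of maps which are homotopy equivalences on path
spaces, and $K$ has to be cofibrant.

Let $\A$ be any category of cubes and let $K$ be any presheaf on $\A$. The
logistic equations $\dot x_i=x_i(1-x_i)$ define an action of $\R$ on $|K|$.
Its broken trajectories form a subflow $\Lg(K)$ of $\vN(K)$. Our main result is:

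\begin{thmN} (Theorem~\ref{small}, Theorem~\ref{main} and Corollary~\ref{nat})
The functor $\Lg:\A^{op}\set\to\dtop$ preserves colimits and takes its values in
cellular flows. For $n\geq1$ there is a pushout diagram
\[
\xymatrix{
\glob(\mathbf S^{n-2})\ar[r]\ar[d]&\Lg(\de\A[n])\ar[d]\\
\glob(\mathbf D^{n-1})\ar[r]&\Lg(\A[n])}
\]
whose attaching map $\mathbf S^{n-2}\to\P_{0_n,1_n}\Lg(\de\A[n])$ is a
homeomorphism. For every $K$, the flow $\Lg(K)$ is a strong deformation retract
of $\vN(K)$ and of $|K|_{nat}$. The deformations consist of maps of flows and
are natural in $K$.
\end{thmN}

For $\A=\square$ this gives the main theorem of \cite{Gsmall} with a canonical
functor. The retraction of $\vN(K)$ is new already in this case. It applies to
all $d$-paths, tame or not, and it respects concatenation at every stage. For
the other categories of cubes, it also removes the zigzag and the hypotheses on
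$\A$ and $K$. The proof does not use the results of \cite{Z2}. The deformation
depends on choices, which are made once, independently of $\A$ and $K$.

The size of the realization cannot be reduced, even for a single $K$ and without
asking for functoriality:

\begin{thmN} (Theorem~\ref{minimal})
Let $K$ be a precubical set, or more generally a cellular $\A$-set. In each
dimension and between each pair of states, every cellular flow weakly equivalent
to $\Lg(K)$ has at least as many globular cells as $K$ has cells.
\end{thmN}

The two applications given in \cite{Gsmall} (Theorems~5.4.3 and~6.2.1 there) are
statements up to homotopy. They now have strict forms:

\begin{thmN} (Theorem~\ref{globular} and Theorem~\ref{unique})
The space $|K|$ itself is naturally a globular complex, whose associated flow is
$\Lg(K)$. For precubical sets, both realizations are unique up to natural
isomorphism among those whose attaching maps are homeomorphisms on path spaces.
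\end{thmN}

The introduction of \cite{Gtransverse} observes that the hypothesis on $K$ could
be dropped, by using a cofibrant realization functor, if $|-|_{nat}$ were itself
cofibrant. It leaves this open and expects a negative answer.
Theorem~\ref{notcof} confirms the negative answer, and shows that no cofibrant
realization functor agrees with $|-|_{nat}$ on all symmetric transverse sets.

Several ingredients are known. As an abstract flow, $\Lg(\square[n])$ is the cube
flow category of Lipshitz and Sarkar \cite[Section~4.1]{LS}, an instance of the
Morse flow categories of \cite{CJS}. Its path spaces are permutohedra
\cite{LLS}. Permutohedral and cubical models of single spaces of $d$-paths are
due to Ziemia\'nski \cite{Z1,Z0}, and cubes of paths in a simplex go back to
Adams \cite{Adams}. The chain replacement of \cite{Gchain}, applied to
$\{0<1\}^n$, is an explicit cofibrant model whose path spaces are subdivided
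permutohedra. Globular complexes were first built from precubical sets in
\cite{GG}. Deforming $d$-paths by self-maps of $[0,1]$ acting on all coordinates
is an idea used in \cite{Z2}. The lower bound adapts the standard method of
counting cells by the homology of indecomposables. The main new step is
Theorem~\ref{sorted}.

\subsection{Outline of the paper}

Section~\ref{paths} defines logistic paths and describes them in a cube.
Section~\ref{flow} proves that $\Lg$ is small and minimal. Section~\ref{retract}
constructs the deformation, first in a simplex and then in general, and applies
it to the natural realization. Section~\ref{complex} treats the globular
structure of $|K|$ and uniqueness.

\subsection{Prerequisites and notations}

Spaces are compactly generated and weak Hausdorff, as in \cite{Gsmall}. The
proofs also apply without change to the $\Delta$-generated spaces of
\cite{Gnatural,Gtransverse,Gthick}. We write $x_+=\max(x,0)$ and
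$\mathbf S^{-1}=\varnothing$.

A flow $X$ has a set of states $X^0$, path spaces $\P_{\alpha,\beta}X$, and a
continuous associative composition $*$. A poset is a flow with one path for each
strict inequality. The flow $\glob(Z)$ has two states $0,1$, and its only paths
form the space $\P_{0,1}=Z$. A flow is \emph{cellular} if it is obtained from its
set of states by successively attaching globular cells
$\glob(\mathbf S^{k-1})\subset\glob(\mathbf D^k)$, $k\geq0$. An
\emph{S-homotopy} is a family of maps of flows indexed by $[0,1]$ which is
constant on states and jointly continuous on paths. We use the model structure
of \cite{Gmodel}, whose weak equivalences are bijective on states and are weak
homotopy equivalences on path spaces. Cellular flows are cofibrant, and all
flows are fibrant. We need the following results.
\begin{enumerate}
\item[(P1)] This model structure is simplicial, and its simplicial homotopies are
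the S-homotopies \cite[Theorem~3.3.15, Proposition~3.3.16]{Gsmall}. So an
isomorphism between cofibrant flows in the homotopy category is represented by
an S-homotopy equivalence.
\item[(P2)] Let $F:\square^{op}\set\to\dtop$ preserve colimits, take each
$\de\square[n]\subset\square[n]$ to a cofibration, and admit an objectwise weak
equivalence $F(\square[*])\to\{0<1\}^*$. Then $F$ is naturally S-homotopy
equivalent to $|-|_{flow}$ \cite[Corollary~4.2.5, Theorem~4.2.6]{Gsmall}.
\item[(P3)] A continuous map from a closed subset of a metric space to a convex
subset $C$ of a normed space extends continuously to the whole metric space,
with values in $C$ \cite{Dugundji}.
\end{enumerate}

\section{About directed paths in a cubical complex}\label{paths}

\subsection{Category of cubes}

Let $[n]=\{0<1\}^n$, with least element $0_n$ and greatest element $1_n$. An
increasing map $[m]\to[n]$ is \emph{cotransverse} if it takes every pair $x<y$
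differing in exactly one coordinate to such a pair. These maps form a category
$\widehat\square_S$, which contains the category $\square$ generated by the
coface maps. Following \cite{Gthick}, a \emph{category of cubes} is a category
$\A$ with $\square\subset\A\subset\widehat\square_S$, and an \emph{$\A$-set} is
a presheaf on $\A$. The $\square$-sets are the precubical sets, and the
$\widehat\square_S$-sets are the symmetric transverse sets. We fix $\A$.

Let $\A[n]=\A(-,[n])$, and let $\de\A[n]$ be the $\A$-set freely generated by
$\de\square[n]$. For a thick $\A$, it is the $(n-1)$-skeleton of $\A[n]$
\cite[Section~2]{Gthick}. An $\A$-set is \emph{cellular} if it is built from
$\varnothing$ by attaching cells $\de\A[n]\to\A[n]$. Every precubical set is
cellular, and its cells are its cubes.

Triangulate $[0,1]^n$ by the strict chains of $[n]$. The top simplices, called
\emph{chambers}, are the sets $x_{\pi(1)}\geq\dots\geq x_{\pi(n)}$, where $\pi$ is
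a permutation. A cotransverse map $f$ extends, affinely on each simplex, to the
map
\[
T(f)(x)=\int_0^1 f(x^{>u})\,du,
\]
where $x^{>u}$ is the vertex whose $i$-th coordinate is $1$ if and only if
$x_i>u$. This is the map defined by a max-min formula in \cite{Gtransverse}. It
is order-preserving. Along a maximal chain, $f$ changes one coordinate at a time.
Hence \emph{on each chamber, $T(f)$ permutes the coordinates and inserts some
$0$'s and $1$'s}.

Put $|K|=\varinjlim_{\A[n]\to K}[0,1]^n$, and denote its points by $[c;x]$ with
$c\in K_n$ and $x\in[0,1]^n$. Cotransverse maps preserve strict chains, so $|K|$
is the realization of a semi-simplicial set. It is therefore a CW-complex with
vertex set $K_0$. The words \emph{simplex} and \emph{subcomplex} refer to this
structure. The description of $T(f)$ has two consequences for a point $p=[c;x]$.

First, the nonincreasing list $z(p)$ of the coordinates of $x$ lying in $]0,1[$
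depends only on $p$. The open simplex containing $p$ has dimension equal to the
number of distinct entries of $z(p)$. The barycentric coordinates of $p$ are the
successive differences between $1$, these distinct entries, and $0$. So $z$ is
injective on each open simplex.

Secondly, call \emph{distortion} a nondecreasing map $\theta:[0,1]\to[0,1]$
fixing $0$ and $1$. Acting on all coordinates, $\theta$ preserves each chamber,
so it commutes with every $T(f)$. Thus
$\theta p=[c;(\theta x_1,\dots,\theta x_n)]$ is well defined and natural in $K$.
It depends only on the values of $\theta$ on $z(p)$. A strictly increasing
distortion preserves every open simplex.

\subsection{Natural $d$-path and logistic path}

\begin{defn}\label{defnat}
A {\rm natural $d$-path} of $K$ is a continuous map $\gamma:[0,\ell]\to|K|$,
$\ell>0$, between two vertices, such that $[0,\ell]$ is a finite union of closed
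intervals on each of which $\gamma(t)=[c;\beta(t)]$, where $c$ is a cube, the
coordinates $\beta_i$ are continuous and nondecreasing, and
$t-\sum_i\beta_i(t)$ is constant.
\end{defn}

The pieces need not end at vertices, so no tameness is required. The class of
$\sum x_i$ modulo $1$ depends only on $[c;x]$. Hence the constants
$t-\sum\beta_i(t)$ and the length $\ell$ are integers. Let $\vN(K)$ be the flow
with set of states $K_0$ whose paths are the natural $d$-paths, composed by
concatenation. Its path spaces are the disjoint sums over $\ell$ of the spaces of
paths of length $\ell$, with the kelleyfied compact-open topology. The natural
realization of \cite{Gnatural,Gtransverse,Gthick} is
\[
|K|_{nat}=\varinjlim_{\A[n]\to K}\vN(\A[n]).
\]

The distortions
\[
\phi_s(x)=\frac{e^sx}{1-x+e^sx}\qquad(s\in\R)
\]
solve $\dot x=x(1-x)$ and define an action of $\R$ on $|K|$ whose fixed points
are the vertices. Any other point can be written $p=[c;x]$ with
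$x\in\,]0,1[^n$ and $n\geq1$. The function $s\mapsto\sum_i\phi_s(x_i)$ is an
increasing homeomorphism $\R\to\,]0,n[$. If $t\mapsto s(t)$ is its inverse, then
$t\mapsto\phi_{s(t)}p$ extends to a natural $d$-path of length $n$ which depends
only on the orbit of $p$. We call it an \emph{arc}.

\begin{defn}
A {\rm logistic path} is a concatenation of arcs. The logistic paths, with the
subspace topology, form a subflow $\Lg(K)\subset\vN(K)$, functorial in $K$.
\end{defn}

\subsection{Logistic paths of a cube}

Let $P_n$ be the space of logistic paths from $0_n$ to $1_n$ in $[0,1]^n$. Let
$\de P_n$ consist of those which meet a third vertex. Every element of $P_n$
stays in a chamber. Indeed, the order of the coordinates is constant along an
open arc, and a coordinate moved by an earlier arc dominates one moved by a later
arc.

Let $S_n$ be the space of natural $d$-paths $\gamma$ from $0_n$ to $1_n$ in
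$[0,1]^n$ which are \emph{sorted}: $\gamma_1\geq\dots\geq\gamma_n$. Their
coordinates are $1$-Lipschitz, so $S_n$ is compact for the uniform metric. We
always put $\gamma_k=1$ for $k\leq0$ and $\gamma_k=0$ for $k>n$. For
$0\leq j\leq n$, let
\[
b_j=\gamma_j-\gamma_{j+1},\qquad g_j=\gamma_j(1-\gamma_{j+1}).
\]
These functions take their values in $[0,1]$, and no $g_j$ is identically zero.

Let $y:[0,p]\to[0,1]^p$ and $y':[0,q]\to[0,1]^q$ go from the least to the
greatest vertex. We write $y\star y'$ for the path equal to $(y(t),0_q)$ on
$[0,p]$ and to $(1_p,y'(t-p))$ on $[p,p+q]$. For $0<j<n$, we say that
$\gamma\in S_n$ is \emph{broken at $j$} if $b_j(j)=1$, that is, if
$\gamma\in S_j\star S_{n-j}$. Every sorted path is in a unique way a
$\star$-product of unbroken ones, its \emph{factors}.

\begin{prop}\label{coord}
A path $\gamma\in S_n$ is logistic if and only if there is $w\in[0,1]^{n-1}$
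such that $b_j=w_jg_j$ for $0<j<n$. This correspondence is a homeomorphism
$P_n\cap S_n\cong[0,1]^{n-1}$. One has $w_j=0$ if and only if
$\gamma_j=\gamma_{j+1}$, and $w_j=1$ if and only if $\gamma$ is broken at $j$.
\end{prop}

\begin{proof}
The $j$-th equation reads
$\gamma_{j+1}(1-\gamma_j)=(1-w_j)\gamma_j(1-\gamma_{j+1})$. For $w_j=1$, it says
that $\gamma_j$ reaches $1$ before $\gamma_{j+1}$ leaves $0$, that is, that
$\gamma$ is broken at $j$. For $w_j<1$, it says that
$\gamma_{j+1}=\phi_{\log(1-w_j)}\circ\gamma_j$. So the equations prescribe the
breaks of $\gamma$, and they prescribe an orbit for each factor. Thus each $w$
has exactly one solution $\gamma$, this solution is logistic, and every sorted
logistic path arises in this way. The map $w\mapsto\gamma$ is injective since
$g_j\neq0$. Its graph is closed and $S_n$ is compact, so it is a homeomorphism
onto its image.
\end{proof}

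\begin{prop}\label{ball} (cf. \cite[Section~4.1]{LS})
For $n\geq1$, $(P_n,\de P_n)$ is homeomorphic to
$(\mathbf D^{n-1},\mathbf S^{n-2})$.
\end{prop}

\begin{proof}
The case $n=1$ is clear. For $n\geq2$, let $V=\{\xi\in\R^n\mid\sum\xi_i=0\}$, and
let $G(\xi)$ be the largest gap between two consecutive coordinates of $\xi$
after sorting. To $\gamma\in P_n\cap S_n$, associate the vector $\xi\in V$ with
$\xi_j-\xi_{j+1}=w_j$. By Proposition~\ref{coord}, $\gamma$ and $\xi$ have the
same stabilizer in the symmetric group. So $\pi\gamma\mapsto\pi\xi$ is a
bijection $P_n\to\{G\leq1\}$, which takes $\de P_n$ onto $\{G=1\}$. It is
continuous on each of the compact sets $\pi(P_n\cap S_n)$, hence it is a
homeomorphism. The function $G$ is continuous, positively homogeneous, and
positive on $V\setminus\{0\}$. A radial rescaling completes the proof.
\end{proof}

\section{Realizing an $\A$-set as a minimal flow}\label{flow}

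\subsection{Globular cells of the logistic realization}

Let $\sigma$ be a simplex of $|K|$ of dimension $k\geq1$. Choose a cube
$c\in K_n$ and a simplex $\tilde\sigma$ of $[0,1]^n$ which $c$ maps to $\sigma$.
Replacing $c$ by a face, we can suppose that $\tilde\sigma$ contains $0_n$ and
$1_n$. Let $Q_\sigma\subset P_n$ be the space of paths contained in
$\tilde\sigma$. Up to a permutation of the coordinates, it is the face of
$P_n\cap S_n\cong[0,1]^{n-1}$ on which $n-k$ given parameters $w_j$ vanish. So
$Q_\sigma\cong[0,1]^{k-1}$. By Proposition~\ref{coord}, its interior consists of
the arcs through the interior of $\tilde\sigma$, and its boundary $\de Q_\sigma$
consists of paths contained in the boundary of $\tilde\sigma$. Composition with
$c$ gives a continuous map $Q_\sigma\to\P\Lg(K)$. Every arc of $K$ is the image
of exactly one interior point of exactly one $Q_\sigma$.

For a subcomplex $B\subset|K|$, let $\Lg(B)\subset\Lg(K)$ be the subflow of the
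vertices and paths contained in $B$.

\begin{lem}\label{free}
The underlying semicategory of $\Lg(B)$ is free on the graph of the arcs of $B$.
A map of semicategories $f$ from $\Lg(B)$ to a flow is continuous if and only if
its composite with $Q_\sigma\to\P\Lg(B)$ is continuous for every simplex
$\sigma$ of $B$ of positive dimension.
\end{lem}

\begin{proof}
A logistic path is cut into arcs exactly at the times when it meets a vertex.
This proves the first assertion. For the second one, it suffices to test
continuity on a compact set of paths of a given length $\ell$. These paths lie in
a finite subcomplex $B'$. The set of all logistic paths of length $\ell$ in $B'$
is the image, under concatenation, of a finite disjoint sum of products
$Q_{\sigma_1}\times\dots\times Q_{\sigma_r}$. This sum is compact and the
compact-open topology is Hausdorff, so concatenation is a quotient map onto its
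image. If $f$ is continuous on each $Q_\sigma$, then it is continuous on each
product, since it preserves composition.
\end{proof}

\begin{thm}\label{small}
The functor $\Lg:\A^{op}\set\to\dtop$ has the following properties.
\begin{enumerate}
\item It preserves colimits.
\item For every $K$, the flow $\Lg(K)$ is cellular.
\item For $n\geq1$, one has $\P_{0_n,1_n}\Lg(\de\A[n])=\de P_n$, and $\Lg(\A[n])$
is obtained from $\Lg(\de\A[n])$ by attaching the single globular cell
$\glob(\de P_n)\subset\glob(P_n)$ along the identity of $\de P_n$.
\item There is an objectwise weak equivalence $\Lg(\A[*])\to\{0<1\}^*$.
\end{enumerate}
In particular, if $K$ is cellular, then $\Lg(K)$ has a decomposition with one
globular cell for each cell of $K$ of positive dimension. For $\A=\square$, the
functor $\Lg$ is naturally S-homotopy equivalent to $|-|_{flow}$.
\end{thm}

\begin{proof}
(1) Consider a compatible family of maps $f_c:\Lg(\A[n])\to Y$ indexed by the
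cubes $c$ of $K$. The vertices and the arcs of $K$ form the orbit set $|K|/\R$,
which is the colimit of the orbit sets $[0,1]^n/\R$. So the $f_c$ determine a
unique map on the graph of arcs of $K$. By Lemma~\ref{free}, this map extends
uniquely to a map of semicategories $f$ with $f\circ\Lg(c)=f_c$, and $f$ is
continuous. Thus $\Lg(K)=\varinjlim_{\A[n]\to K}\Lg(\A[n])$, and $\Lg$ is a left
adjoint.

(2) Let $B_k$ be the $k$-skeleton of $|K|$. By Lemma~\ref{free}, extending a map
from $\Lg(B_{k-1})$ to $\Lg(B_k)$ amounts to extending it continuously from
$\de Q_\sigma$ to $Q_\sigma$ for each $k$-simplex $\sigma$. So $\Lg(B_k)$ is
obtained by attaching the cells $\glob(\de Q_\sigma)\subset\glob(Q_\sigma)$. The
same lemma gives $\Lg(K)=\varinjlim_k\Lg(B_k)$.

(3) The space $|\de\A[n]|$ is the boundary of $[0,1]^n$. The logistic paths not
contained in it are the elements of $P_n\setminus\de P_n$. No path ends at $0_n$
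or starts at $1_n$, so they cannot be composed with anything. The universal
property of the pushout follows. The cell is a globular cell by
Proposition~\ref{ball}.

(4) The space $\P_{\alpha,\beta}\Lg(\A[n])$ is empty unless $\alpha<\beta$. In
that case it is a copy of some $P_m$, hence contractible.

The last two assertions follow from (1), (3), (4) and (P2).
\end{proof}

\subsection{Minimality}

\begin{thm}\label{minimal}
Let $K$ be a cellular $\A$-set. Let $Z$ be a cellular flow isomorphic to $\Lg(K)$
in the homotopy category, and identify $Z^0$ with $K_0$ by this isomorphism. For
all $n\geq1$ and $\alpha,\beta\in K_0$, the number of cells
$\glob(\mathbf D^{n-1})$ of $Z$ from $\alpha$ to $\beta$ is at least the number
of $n$-cells of $K$ with initial vertex $\alpha$ and final vertex $\beta$.
\end{thm}

\begin{proof}
We work with the flows whose set of states is $K_0$ and the maps which are the
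identity on states. Define a pointed space $\Ind(X)$ as the pushout of
\[
\{pt\}\longleftarrow\bigsqcup_{\xi\in K_0}\P_{\alpha,\xi}X\times\P_{\xi,\beta}X
\stackrel{*}\longrightarrow\P_{\alpha,\beta}X.
\]
The functor $\Ind$ has a right adjoint. It takes a pointed space $W$ to the flow
with $\P_{\alpha,\beta}=W$, whose other path spaces are points, and in which
every composite is a base point. By adjunction, $\Ind$ preserves transfinite
compositions and takes the attachment of a cell $\glob(\mathbf D^k)$ from
$\alpha$ to $\beta$ to the attachment of a $k$-cell. It takes the attachment of
any other globular cell to an isomorphism.

Attaching a $k$-cell to a space induces a surjection on
$\widetilde H_{n-1}(-;\mathbb Q)$ if $k\neq n-1$. If $k=n-1$, the cokernel has
dimension at most $1$. By transfinite induction, the dimension of
$\widetilde H_{n-1}(\Ind(Z);\mathbb Q)$ is at most the number of cells
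$\glob(\mathbf D^{n-1})$ of $Z$ from $\alpha$ to $\beta$.

Now decompose $\Lg(K)$ using the cells of $K$. Every element of $\de P_m$ is a
composite, so all the attaching maps of $\Ind(\Lg(K))$ are constant at the base
point. This space is therefore a wedge of spheres, with one $\mathbf S^{m-1}$ for
each $m$-cell of $K$ from $\alpha$ to $\beta$, $m\geq1$. Finally, $Z$ and
$\Lg(K)$ are S-homotopy equivalent by (P1), and $\Ind$ takes S-homotopies to
homotopies. So $\Ind(Z)$ and $\Ind(\Lg(K))$ have the same homology.
\end{proof}

\section{Comparing logistic paths and directed paths}\label{retract}

\subsection{Retraction of the sorted paths}

A $d$-path of $K$ has many presentations, and the cubes which carry it may be
glued or folded. We avoid this difficulty by deforming only the sorted list of
its coordinates, without ever separating two equal coordinates. This is
condition (R2) below.

\begin{thm}\label{sorted}
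For $n\geq1$, there are continuous maps $R$ from $S_n$ to the space of continuous
paths $[0,n]\to[0,1]^n$ from $0_n$ to $1_n$ with the following properties, where
$y=R\gamma$.
\begin{enumerate}
\item[(R1)] The $y_k$ are nondecreasing and $y_1\geq\dots\geq y_n$. The point
$y(t)$ is a vertex outside finitely many disjoint open intervals. On each of them
$z(y(t))=\phi_{s(t)}(\zeta)$, for a fixed nonempty list $\zeta$ and an increasing
homeomorphism $s$ from the interval onto $\R$.
\item[(R2)] For $0\leq j\leq n$, if $\gamma_j(t)=\gamma_{j+1}(t)$, then
$y_j(t)=y_{j+1}(t)$, with $y_0=1$ and $y_{n+1}=0$.
\item[(R3)] $R(\gamma'\star\gamma'')=R\gamma'\star R\gamma''$.
\item[(R4)] If $\gamma$ is logistic, then $R\gamma=\gamma$.
\end{enumerate}
\end{thm}

The coordinate $y_k$ will solve $h\,\dot y_k=y_k(1-y_k)$ with $y_k(t_k)=1/2$. The
first lemma provides the times $t_k$, together with sets $F_j$ of times at which
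$y_j$ and $y_{j+1}$ will be made to agree. The second lemma provides the
function $h$.

\begin{lem}\label{times}
There are continuous functions $0=t_0<t_1\leq\dots\leq t_n<t_{n+1}=n$ of
$\gamma\in S_n$, and subsets $F_0(\gamma),\dots,F_n(\gamma)$ of $[0,n]$ whose
graphs are closed in $S_n\times[0,n]$, such that:
\begin{enumerate}
\item If $t_j<t_{j+1}$, then $F_j=\{t\mid b_j(t)=0\}$.
\item $F_j\cap[t_j,t_{j+1}]=\varnothing$.
\item If $\gamma$ is logistic and $1\leq k\leq n$, then $\gamma_k(t_k)=1/2$ and
$F_{k-1}\cup F_k$ is disjoint from $\{t\mid0<\gamma_k(t)<1\}$.
\item Let $\gamma=\gamma'\star\gamma''$ with $\gamma'\in S_p$. Then
$t_k(\gamma)=t_k(\gamma')$ for $1\leq k\leq p$, and
$F_j(\gamma)\cap[0,p]=F_j(\gamma')$ for $0\leq j\leq p$. The same holds for
$\gamma''$, with indices and times shifted by $p$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The windows.} For $0<j<n$, put
\[
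\eps_j=\min_{w\in[0,1]}\|b_j-wg_j\|_\infty,\qquad
\chi_j=\min\bigl(1,4(1-b_j(j))\bigr).
\]
These are continuous functions $S_n\to[0,1]$. One has $\chi_j=0$ if and only if
$\gamma$ is broken at $j$, and then $\eps_j=0$. For $1\leq k\leq l\leq n$, let
$\chi_{kl}=\chi_{lk}=\chi_k\chi_{k+1}\cdots\chi_{l-1}$, so that $\chi_{kk}=1$. Put
\[
u_k=\sum_{l<k}\chi_{kl},\qquad m_k=\sum_{l=1}^n\chi_{kl},\qquad
\delta_k=\frac1{12m_k}\max_{0<j<n}\chi_{kj}\sqrt{\eps_j},
\]
with $\delta_1=0$ if $n=1$, and
\[
J_k=\Bigl[\tfrac12-(2u_k+1)\delta_k,\ \tfrac12-2u_k\delta_k\Bigr].
\]
Since $1\leq u_k+1\leq m_k$, one has $\delta_k\leq1/12$ and
$J_k\subset[1/3,1/2]$. The number $\chi_{kl}$ is positive exactly when the
coordinates $k$ and $l$ belong to the same factor of $\gamma$. So $u_k$, $m_k$,
$\delta_k$ and $J_k$ can be computed in the factor containing $k$. By
Proposition~\ref{coord}, $\delta_k=0$ if and only if this factor is an arc.

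\emph{The times.} If $\delta_k=0$, let $s_k$ be the unique time at which
$\gamma_k=1/2$. If $\delta_k>0$, let $\theta_k$ be the continuous function equal
to $1$ below $J_k$, equal to $0$ above $J_k$ and affine on $J_k$, and let
\[
s_k=\int_0^n\theta_k(\gamma_k(t))\,dt.
\]
In both cases $\gamma_k(s_k)\in J_k$. Indeed, if $\gamma_k(s_k)$ were below $J_k$,
the integrand would be $1$ on an interval longer than $s_k$. If it were above
$J_k$, the integrand would vanish from some time earlier than $s_k$ on.

The function $s_k$ is clearly continuous where $\delta_k>0$. Suppose that
$\gamma^\nu\to\gamma$ with $\delta_k(\gamma)=0$. Then $J_k(\gamma^\nu)$ shrinks
to $\{1/2\}$, so every limit point $s$ of $s_k(\gamma^\nu)$ satisfies
$\gamma_k(s)=1/2$, and $s=s_k(\gamma)$. Thus $s_k$ is continuous everywhere. Put
\[
t_k=\min_{l\geq k}s_l\qquad(1\leq k\leq n).
\]
We claim that, for $0<j<n$,
\begin{equation}\label{gap}
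s_j\leq t\leq s_{j+1}\quad\Longrightarrow\quad
b_j(t)\geq\delta_j\geq\frac{\sqrt{\eps_j}}{12m_j}\ \hbox{ and }\ g_j(t)>0.
\end{equation}
For such a $t$, one has $\gamma_j(t)\geq\min J_j\geq1/3$ and
$\gamma_{j+1}(t)\leq\max J_{j+1}\leq1/2$, whence $g_j(t)>0$. If $\chi_j=1$, then
$\chi_{j+1,l}=\chi_{jl}$ for all $l$. So $\delta_{j+1}=\delta_j$ and
$u_{j+1}=u_j+1$, which gives $\min J_j-\max J_{j+1}=\delta_j$. If $\chi_j<1$,
then $\gamma_j(j)>3/4$ and $\gamma_{j+1}(j)<1/4$. So $b_j(t)>1/3-1/4$ when
$t\leq j$, and $b_j(t)>3/4-1/2$ when $t\geq j$. Since $\delta_j\leq1/12$, the
claim follows.

\emph{The sets.} For $j=0$ and $j=n$, let $F_j=\{t\mid b_j(t)=0\}$. For $0<j<n$,
let
\[
F_j=\{t\mid b_j(t)=0\hbox{ and }g_j(t)\leq24m_j\sqrt{\eps_j}\}
\quad\hbox{if }t_j=s_j,
\]
and $F_j=\varnothing$ otherwise. The graphs are closed.

(1) Let $0<j<n$ and $t_j<t_{j+1}$. Then $t_j=s_j<s_{j+1}$. By \eqref{gap},
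$M=\max b_j$ is at least $\delta_j$. Moreover $M>0$. Otherwise
$\gamma_j=\gamma_{j+1}$, $\chi_j=1$ and $\delta_j=\delta_{j+1}=0$, which would
give $s_j=s_{j+1}$. Let $w$ attain the minimum defining $\eps_j$, and suppose
that $b_j(t)=0$. Then $M\leq w+\eps_j$ and $wg_j(t)\leq\eps_j$. Hence, by
\eqref{gap},
\[
Mg_j(t)\leq2\eps_j\leq24m_j\sqrt{\eps_j}\,M,
\]
and $t\in F_j$.

(2) One has $\gamma_1\leq1/2$ on $[0,t_1]$ and $\gamma_n\geq1/3$ on $[t_n,n]$.
This settles $j=0$ and $j=n$. Let $0<j<n$ and $t\in F_j\cap[t_j,t_{j+1}]$. Then
$s_j\leq t\leq s_{j+1}$ and $b_j(t)=0$. By \eqref{gap}, $\eps_j=0$ and
$g_j(t)>0$. This contradicts the definition of $F_j$.

(3) If $\gamma$ is logistic, all the $\eps_j$ and $\delta_k$ vanish. Then
$\gamma_k(s_k)=1/2$ and $s_1\leq\dots\leq s_n$, so $t_k=s_k$. Moreover $g_j$
vanishes on $F_j$ for every $j$, since $g_0=b_0$ and $g_n=b_n$. But $g_{k-1}$ and
$g_k$ are positive wherever $0<\gamma_k<1$.

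(4) The $\eps_j$ with $j\neq p$, the $m_k$ and the $J_k$ are those of $\gamma'$
and $\gamma''$. So are the $s_k$, up to the shift. The $s_k$ coming from
$\gamma'$ are less than $p$ and the others are greater than $p$. The assertion
follows for the $t_k$ and for the $F_j$ with $j\neq p$. For $j=p$, it follows
from (1).
\end{proof}

Let $\Lambda_n$ be the convex set of nonnegative $1$-Lipschitz functions on
$[0,n]$ which vanish at $0$ and $n$. For $1\leq k\leq n$, put
$G_k=F_{k-1}\cup F_k\cup\{0,n\}$. A \emph{clock} for $\gamma\in S_n$ is a
function $h\in\Lambda_n$ such that, for $1\leq k\leq n$, $h(t_k)>0$ and the
connected component $I_k$ of $\{h>0\}$ containing $t_k$ is disjoint from $G_k$.

\begin{lem}\label{clock}
There are continuous maps $S_n\to\Lambda_n$, $\gamma\mapsto h_\gamma$, such that
$h_\gamma$ is a clock for $\gamma$, $h_{\gamma'\star\gamma''}$ is the
concatenation of $h_{\gamma'}$ and $h_{\gamma''}$, and
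$h_\gamma=\sum_k\gamma_k(1-\gamma_k)$ if $\gamma$ is logistic.
\end{lem}

\begin{proof}
We use induction on $n$. Let $E\subset S_n$ be the closed set of paths which are
broken or logistic. The last two conditions prescribe $h_\gamma$ on finitely many
closed sets covering $E$. The prescriptions agree on the intersections, by the
induction hypothesis and because $\sum_k\gamma_k(1-\gamma_k)$ is compatible with
$\star$. They give clocks by Lemma~\ref{times}~(3) and~(4). By (P3), they extend
to a continuous map $\gamma\mapsto h'_\gamma$ from $S_n$ to $\Lambda_n$.

Let $D(\gamma)$ be the distance from $\gamma$ to $E$. Put
\[
\kappa(\gamma)=\max_k\ \max_{t\in G_k}\
\min\{h'_\gamma(s)\mid s\hbox{ between }t\hbox{ and }t_k\}.
\]
The graphs of the $G_k$ are compact, so $\kappa$ is upper semicontinuous. It is
bounded, and it vanishes on $E$. Since $S_n$ is compact, $\kappa(\gamma)$ tends
to $0$ with $D(\gamma)$. So $\kappa\leq\kappa'$ for some continuous function
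$\kappa'$ of $D(\gamma)$ which vanishes on $E$. Let
$h''_\gamma=(h'_\gamma-\kappa'(\gamma))_+$. This function has a zero between
$t_k$ and any point of $G_k$, endpoints included. On $E$ it is the prescribed
clock. By compactness, there is $d>0$ such that $h''_\gamma(t_k)>0$ for all $k$
whenever $D(\gamma)\leq d$.

By Lemma~\ref{times}~(2), $t_k\notin G_k$. By compactness again, there is
$r\in\,]0,1[$ such that the distance from $t_k$ to $G_k$ exceeds $2nr$ for all $k$
and $\gamma$. Put $\rho(\gamma)=\max\bigl(r,2n(1-D(\gamma)/d)\bigr)$ and
\[
h_\gamma(t)=\min\Bigl(h''_\gamma(t)+(D(\gamma)-d)_+\,,\
\max_{1\leq k\leq n}\bigl(\rho(\gamma)-|t-t_k|\bigr)_+\Bigr).
\]
This function is $1$-Lipschitz, continuous in $\gamma$, and positive at every
$t_k$. On $E$, the second term is at least $n$, so $h_\gamma$ has the prescribed
value. If $D(\gamma)\leq d$, then $h_\gamma\leq h''_\gamma$, so $h_\gamma$ is a
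clock. If $D(\gamma)>d$, then $\{h_\gamma>0\}$ is the union of the $n$ intervals
$]t_k-r,t_k+r[$. Its components have length at most $2nr$, so $h_\gamma$ is a
clock by the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sorted}]
Let $h=h_\gamma$. Define $y_k$ to be $0$ to the left of $I_k$, $1$ to the right
of $I_k$, and
\[
y_k(t)=\phi_{\tau_k(t)}(1/2),\qquad\tau_k(t)=\int_{t_k}^t\frac{ds}{h(s)}
\qquad(t\in I_k).
\]
The function $h$ is Lipschitz and vanishes at the ends of $I_k$. So $\tau_k$ is
an increasing homeomorphism $I_k\to\R$, and $y_k$ is continuous and
nondecreasing. Two intervals $I_k$ and $I_l$ are equal or disjoint, and in the
first case $\tau_k-\tau_l$ is constant. Together with $t_1\leq\dots\leq t_n$,
this gives (R1).

Suppose that $\gamma^\nu\to\gamma$. The clocks converge uniformly and the times
converge, so $y_k^\nu\to y_k$ pointwise on $I_k$. All these functions are
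nondecreasing with values in $[0,1]$, and $y_k$ goes continuously from $0$ to $1$
on $I_k$. Hence the convergence is uniform on $[0,n]$, and $R$ is continuous.

For (R2), suppose that $y_j(t)>y_{j+1}(t)$. Then $t_j<t_{j+1}$, $y_j(t)>0$ and
$y_{j+1}(t)<1$. So $t$ belongs to $I_j\cup[t_j,t_{j+1}]\cup I_{j+1}$, where
$I_0=I_{n+1}=\varnothing$. This set is disjoint from $F_j$, by
Lemma~\ref{times}~(2) and the definition of a clock. By Lemma~\ref{times}~(1),
$b_j(t)>0$.

Property (R3) holds because the times and the clocks are compatible with $\star$.
Finally, along an arc $\gamma(t)=\phi_{s(t)}(x)$ one has
$dt/ds=\sum_k\gamma_k(1-\gamma_k)$. If $\gamma$ is logistic, this sum is $h$ and
$\gamma_k(t_k)=1/2$. Hence (R4).
\end{proof}

\subsection{Retraction of the flow of all natural $d$-paths}

Let $\gamma$ be a natural $d$-path of $K$ of length $n$. Suppose that
$\gamma(t)=[c;x]$ with $x\in[0,1]^d$, and consider the integer $a=t-\sum x_i$.
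Let $(\bar\gamma_k(t))_{k\in\mathbb Z}$ be the sequence whose terms of index
$a+1,\dots,a+d$ are the $x_i$ in nonincreasing order, preceded by $1$'s and
followed by $0$'s. It does not change if we permute the $x_i$ or insert a $0$ or
a $1$ among them. So it is independent of the presentation $[c;x]$.

On each piece of Definition~\ref{defnat}, $a$ is constant. Hence the
$\bar\gamma_k$ are continuous and nondecreasing. At $t=0$ the sequence jumps from
$1$ to $0$ after the index $0$, and at $t=n$ after the index $n$. So only
$\bar\gamma_1,\dots,\bar\gamma_n$ vary, and they form a path $\bar\gamma\in S_n$,
the \emph{shadow} of $\gamma$. Shadows are preserved by maps of $\A$-sets, and
$\overline{\gamma*\gamma'}=\bar\gamma\star\bar\gamma'$. The shadow of an arc is
an arc.

\begin{thm}\label{main}
For every $\A$-set $K$, there is an S-homotopy $H_\lambda:\vN(K)\to\vN(K)$,
natural in $K$, such that $H_0=\id$, the image of $H_1$ is $\Lg(K)$, and every
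$H_\lambda$ is the identity on $\Lg(K)$.
\end{thm}

\begin{proof}
\emph{Construction.} Let $\gamma$ have length $n$ and let $\lambda\in[0,1]$. Put
\[
y=(1-\lambda)\bar\gamma+\lambda R\bar\gamma,\qquad L=y_1+\dots+y_n,
\]
with $y_k=1$ for $k\leq0$ and $y_k=0$ for $k>n$. Both $y(t)$ and $\bar\gamma(t)$
are sorted. By (R2), there is for each $t$ a distortion $\theta_t$ with
$\theta_t(\bar\gamma_k(t))=y_k(t)$ for all $k$. The point
\[
\Gamma(t)=\theta_t\gamma(t)\in|K|
\]
does not depend on the choice of $\theta_t$. Explicitly,
\begin{equation}\label{lift}
\gamma(t)=\bigl[c;(\bar\gamma_{k(i)}(t))_i\bigr]\quad\Longrightarrow\quad
\Gamma(t)=\bigl[c;(y_{k(i)}(t))_i\bigr].
\end{equation}

Consider a piece $\gamma(t)=[c;\beta(t)]$, and put
$\beta'_i(t)=\theta_t(\beta_i(t))$. Its time interval is covered by finitely many
closed sets $\{\beta_i=\bar\gamma_k\}$, on which $\beta'_i=y_k$. So $\beta'_i$ is
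continuous. It is also nondecreasing. Indeed, suppose that $t'<t''$ and
$\beta'_i(t')>\beta'_i(t'')$. Let $t$ be the last point of $[t',t'']$ with
$\beta'_i(t)\geq\beta'_i(t')$. One of the closed sets contains points of
$]t,t'']$ arbitrarily close to $t$, so it contains $t$. Since $y_k$ is
nondecreasing, $\beta'_i\geq\beta'_i(t)$ at these points, which contradicts the
choice of $t$.

On this piece, $L-\sum_i\beta'_i$ is the constant $a$. So $\beta'$ is constant on
the fibres of the nondecreasing surjection $L:[0,n]\to[0,n]$. Therefore there is
a unique path $H_\lambda\gamma$ such that
\[
\Gamma=(H_\lambda\gamma)\circ L,
\]
and it is a natural $d$-path. It has the same endpoints as $\gamma$, since
distortions fix the vertices.

\emph{Algebraic properties.} The construction is natural in $K$, because shadows
and distortions are. It commutes with concatenation by (R3). If $\lambda=0$, or
if $\gamma$ is logistic, then $y=\bar\gamma$, in the second case by (R4). Hence
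$H_\lambda\gamma=\gamma$.

Let $\lambda=1$. By \eqref{lift}, $z(\Gamma(t))=z(y(t))$. So $\Gamma(t)$ is a
vertex outside the intervals of (R1). On one of these intervals,
$z(\Gamma(t))=\phi_{s(t)}(\zeta)$ has a constant number $k$ of distinct entries.
There $\Gamma$ stays in the union of the open $k$-simplices. This union is a
topological sum, so $\Gamma$ stays in one open simplex. The action of $\R$
preserves this simplex, and $z$ is injective on it. Hence
$\Gamma(t)=\phi_{s(t)}p$ for a fixed point $p$. So $H_1\gamma$ is logistic.

\emph{Continuity.} A compact set of paths lies in a finite subcomplex $B$ of
$|K|$, which is metrizable and is covered by finitely many cubes. So it suffices
to prove the following. Let $\gamma^\nu\to\gamma$ be a uniformly convergent
sequence of natural $d$-paths of length $n$ in $B$, and let
$\lambda_\nu\to\lambda$ and $\tau_\nu\to\tau$. Then
$H_{\lambda_\nu}\gamma^\nu(\tau_\nu)\to H_\lambda\gamma(\tau)$. It is enough to
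prove each convergence below for a subsequence of an arbitrary subsequence.

Let $t_\nu\to t$. Along a subsequence, $\gamma^\nu(t_\nu)=[c;x^\nu]$, where the
cube $c$, a chamber containing $x^\nu$ and the integer $t_\nu-\sum_ix^\nu_i$ are
fixed, and where $x^\nu$ converges to some $x$. Then $\gamma(t)=[c;x]$, and
$\bar\gamma^\nu(t_\nu)\to\bar\gamma(t)$. It follows that
$\bar\gamma^\nu\to\bar\gamma$ uniformly. By continuity of $R$, $y^\nu\to y$ and
$L^\nu\to L$ uniformly. Along the same subsequence, there are fixed indices
$k(i)$ with $x_i^\nu=\bar\gamma^\nu_{k(i)}(t_\nu)$ and
$x_i=\bar\gamma_{k(i)}(t)$. So \eqref{lift} gives
$\Gamma^\nu(t_\nu)\to\Gamma(t)$.

Now choose $t_\nu$ with $L^\nu(t_\nu)=\tau_\nu$. Along a subsequence,
$t_\nu\to t$, and then $L(t)=\tau$. Thus
$H_{\lambda_\nu}\gamma^\nu(\tau_\nu)=\Gamma^\nu(t_\nu)$ converges to
$\Gamma(t)=H_\lambda\gamma(\tau)$.
\end{proof}

\begin{cor}\label{nat}
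For every $\A$-set $K$, the flow $\Lg(K)$ is a natural strong deformation retract
of $|K|_{nat}$. The canonical maps $\Lg(K)\to|K|_{nat}\to\vN(K)$ are natural
S-homotopy equivalences. For precubical sets, $|K|_{flow}$ and $\vN(K)$ are
naturally S-homotopy equivalent.
\end{cor}

\begin{proof}
An S-homotopy of maps $X\to Y$ is a map from $X$ to the flow with the same states
as $Y$ and with path spaces $(\P_{\alpha,\beta}Y)^{[0,1]}$. So natural
S-homotopies pass to colimits. Apply Theorem~\ref{main} to the $\A[n]$ and take
the colimit over the cubes of $K$. By Theorem~\ref{small}~(1), this proves the
first assertion. The composite $\Lg(K)\to\vN(K)$ is the inclusion, so the second
assertion follows from Theorem~\ref{main}. The third one then follows from
Theorem~\ref{small}.
\end{proof}

\subsection{The natural realization is not cofibrant}

Let $\A=\widehat\square_S$. The paper \cite{Gtransverse} uses three model
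structures on flows, indexed by $r\in\{q,m,h\}$. Their trivial fibrations are the
maps which are bijective on states and which induce on path spaces trivial
fibrations of the Quillen, mixed and Hurewicz model structures respectively. A
realization functor $F$, for example $|-|_{nat}$, preserves colimits and comes
with an objectwise weak equivalence $F(\A[*])\to\{0<1\}^*$. We call it
\emph{cofibrant} if the diagram $F(\A[*])$ is projectively cofibrant for one of
these model structures.

\begin{thm}\label{notcof}
Let $K$ be the quotient of $\A[2]$ by the exchange $\sigma$ of the two
coordinates, and let $\alpha,\beta$ be the images of $0_2,1_2$. The space
$\P_{\alpha,\beta}|K|_{nat}$ is contractible. For every cofibrant realization
functor $F$, the space $\P_{\alpha,\beta}F(K)$ is not simply connected. In
particular, $|-|_{nat}$ is not cofibrant.
\end{thm}

\begin{proof}
The space $|K|$ is the chamber $x_1\geq x_2$. So
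$\P_{\alpha,\beta}\Lg(K)=P_2\cap S_2\cong[0,1]$, and Corollary~\ref{nat} gives
the first assertion.

Define a diagram $X:\A\to\dtop$ by $X([n])=\{0<1\}^n$, with one change: we put
$\P_{0_2,1_2}X([2])=\mathbf S^\infty$, the two composite paths being antipodal
points $v$ and $-v$. The monoid $\A([2],[2])$ consists of the identity, of
$\sigma$, and of two maps which identify $(1,0)$ and $(0,1)$. They act on
$\mathbf S^\infty$ by the identity, by the antipodal map, and by the
corresponding constant maps with values $v$ and $-v$. The maps $[2]\to[n]$ with
$n>2$ act through the projection $X([2])\to\{0<1\}^2$. There is no map
$[n]\to[2]$ with $n>2$, so $X$ is a functor. Since $\mathbf S^\infty$ is
contractible, $X\to\{0<1\}^*$ is an objectwise trivial fibration for each $r$.

If $F$ is cofibrant, there is a lift $F(\A[*])\to X$. Let $Y$ be the flow obtained
from the poset $\{0<1<2\}$ by putting $\P_{0,2}Y=\R P^\infty$, the composite path
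being the class of $v$. The map $F(\A[2])\to X([2])\to Y$ is $\sigma$-invariant,
so it factors through $F(K)$. The space $\P_{0_2,1_2}F(\A[2])$ is path-connected.
Choose in it a path from a point $x$ to $\sigma x$. Its image in
$\P_{\alpha,\beta}F(K)$ is a loop. The image of this loop in $\R P^\infty$ lifts
to a path between two antipodal points, so the loop is not null-homotopic.
\end{proof}

\section{The geometric realization as a globular complex}\label{complex}

\subsection{Globular decomposition of $|K|$}

We use the definitions of \cite{Gglob} and \cite[Section~5]{Gsmall}. The
topological globe $\glob^{top}(Z)$ is the unreduced suspension of $Z$, with its
two poles as states. A globular complex is built from a discrete set by attaching
cells $\glob^{top}(\mathbf S^{k-1})\subset\glob^{top}(\mathbf D^k)$. Its
execution paths are the concatenations of meridians of open cells, reparametrized
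by increasing homeomorphisms. Attaching maps must take meridians to execution
paths. Morphisms are the continuous maps preserving states and execution paths.
The functor $cat$ to flows replaces each cell $\glob^{top}(\mathbf D^k)$ by
$\glob(\mathbf D^k)$. It is defined on attaching maps and on morphisms by reading
a concatenation of meridians as a composite.

\begin{thm}\label{globular}
There is a functor $\Lg^{top}$ from $\A$-sets to globular complexes whose
underlying space functor is $|-|$, and such that $cat\circ\Lg^{top}\cong\Lg$. The
execution paths of $\Lg^{top}(K)$ are the logistic paths, reparametrized by
increasing homeomorphisms. If $K$ is cellular, the open globular cells can be
taken to be the open cubical cells of $|K|$.
\end{thm}

\begin{proof}
Let $\sigma$ be a simplex of positive dimension, with $\tilde\sigma\subset[0,1]^n$
and $Q_\sigma$ as in Section~\ref{flow}. The formula
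$(\gamma,t)\mapsto\gamma(nt)$ defines a continuous map
$\glob^{top}(Q_\sigma)\to\tilde\sigma$. It takes $\glob^{top}(\de Q_\sigma)$ into
the boundary of $\tilde\sigma$. It maps the complement bijectively onto the
interior, because each interior point lies on exactly one arc. By compactness,
$\tilde\sigma$ is obtained from its boundary by attaching
$\glob^{top}(Q_\sigma)$. So each skeleton of $|K|$ is obtained from the previous
one by attaching globes. The meridians of the open cells are the arcs, and the
attaching maps take meridians to logistic paths. Hence $|K|$ is a globular
complex with the stated execution paths, which are preserved by maps of
$\A$-sets.

By induction on the skeleta, $cat$ takes these attaching maps to those of the
proof of Theorem~\ref{small}~(2). This gives an isomorphism
$cat(\Lg^{top}(K))\cong\Lg(K)$. It takes each meridian to the corresponding arc,
so it is natural.

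The same argument applies with $P_n$ and $[0,1]^n$ in place of $Q_\sigma$ and
$\tilde\sigma$, by Proposition~\ref{ball}. For a cellular $K$, it gives a
globular decomposition by the cells of $K$, with the same execution paths.
\end{proof}

\subsection{Uniqueness up to isomorphism}

Let $\A=\square$. Call a colimit-preserving functor $F:\square^{op}\set\to\dtop$
\emph{regular} if $F(\square[0])=\{0\}$ and if, for $n\geq1$, $F(\square[n])$ is
obtained from $F(\de\square[n])$ by attaching one cell $\glob(\mathbf D^{n-1})$
along a homeomorphism $\mathbf S^{n-2}\to\P_{0_n,1_n}F(\de\square[n])$.

Similarly, consider a functor $F^{top}$ to globular complexes which is built as
in \cite[Theorem~5.4.2]{Gsmall}. This means that it preserves colimits of the
underlying multipointed spaces, that $F^{top}(\square[0])$ is a point, that
$F^{top}(\square[n])$ is obtained by attaching one cell along a map
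$a_n:\glob^{top}(\mathbf S^{n-2})\to F^{top}(\de\square[n])$, and that
$F^{top}(K)$ has the resulting globular decomposition. Call it \emph{regular} if
each $cat(a_n)$ induces a homeomorphism from $\mathbf S^{n-2}$ onto the space of
paths from $0_n$ to $1_n$. The functors $\Lg$ and $\Lg^{top}$ are regular.

\begin{thm}\label{unique}
Every regular functor to flows is isomorphic to $\Lg$. Every regular functor to
globular complexes is isomorphic to $\Lg^{top}$. In particular, its underlying
space is naturally homeomorphic to $|K|$.
\end{thm}

\begin{proof}
Suppose that a natural isomorphism, equal to the identity on states, is
constructed on the precubical sets of dimension less than $n$. Every map
$\square[m]\to\square[n]$ other than the identity factors through
$\de\square[n]$. So it suffices to extend the isomorphism from $\de\square[n]$ to
$\square[n]$, and then to pass to colimits.

For flows, the attaching map becomes a homeomorphism $\mathbf S^{n-2}\to\de P_n$.
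By Proposition~\ref{ball} and by coning, it extends to a homeomorphism
$\mathbf D^{n-1}\to P_n$. This identifies the two pushouts.

For globular complexes, $a_n$ becomes a map to the boundary of $[0,1]^n$ of the
form $a_n(x,t)=\gamma_x(n\psi_x(t))$. Here $x\mapsto\gamma_x$ is a homeomorphism
$\mathbf S^{n-2}\to\de P_n$, and $\psi_x$ is an increasing homeomorphism of
$[0,1]$. The number $n\psi_x(t)$ is the sum of the coordinates of $a_n(x,t)$, so
it is continuous in $(x,t)$. Extend $x\mapsto\gamma_x$ to $\mathbf D^{n-1}$ as
before. Put $\psi_0=\id$ and $\psi_{\rho x}=\rho\psi_x+(1-\rho)\id$ for
$x\in\mathbf S^{n-2}$ and $0<\rho\leq1$. Then $(x,t)\mapsto(\gamma_x,\psi_x(t))$
is a homeomorphism $\glob^{top}(\mathbf D^{n-1})\to\glob^{top}(P_n)$. It matches
the meridians up to reparametrization and commutes with the attaching maps. So
it induces the required isomorphism of globular complexes.
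\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad.
Sci. U.S.A. 42 (1956), 409--412.

\bibitem{CJS} R.~L. Cohen, J.~D.~S. Jones and G.~B. Segal, \emph{Floer's
infinite-dimensional Morse theory and homotopy theory}, The Floer memorial
volume, Progr. Math. 133, Birkh\"auser, 1995.

\bibitem{Dugundji} J.~Dugundji, \emph{An extension of Tietze's theorem}, Pacific
J. Math. 1 (1951), 353--367.

\bibitem{Gmodel} P.~Gaucher, \emph{A model category for the homotopy theory of
concurrency}, Homology Homotopy Appl. 5 (2003), arXiv:math/0308054.

\bibitem{Gglob} P.~Gaucher, \emph{Comparing globular complex and flow}, New York
J. Math. 11 (2005), arXiv:math/0308063.

\bibitem{Gprocess} P.~Gaucher, \emph{Towards a homotopy theory of process
algebra}, Homology Homotopy Appl. 10 (2008), arXiv:math/0701552.

\bibitem{Gsmall} P.~Gaucher, \emph{Globular realization and cubical underlying
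homotopy type of time flow of process algebra}, New York J. Math. 14 (2008),
arXiv:0708.3584.

\bibitem{Gnatural} P.~Gaucher, \emph{Comparing cubical and globular directed
paths}, arXiv:2207.01378.

\bibitem{Gtransverse} P.~Gaucher, \emph{Directed degeneracy maps for precubical
sets}, arXiv:2209.02667.

\bibitem{Gthick} P.~Gaucher, \emph{Towards a theory of natural directed paths},
Compositionality 7, no.~6, arXiv:2306.02792.

\bibitem{Gchain} P.~Gaucher, \emph{The chain replacement of a poset flow},
arXiv:2607.11639.

\bibitem{GG} P.~Gaucher and E.~Goubault, \emph{Topological deformation of higher
dimensional automata}, Homology Homotopy Appl. 5 (2003), arXiv:math/0107060.

\bibitem{LLS} T.~Lawson, R.~Lipshitz and S.~Sarkar, \emph{Khovanov homotopy type,
Burnside category, and products}, arXiv:1505.00213.

\bibitem{LS} R.~Lipshitz and S.~Sarkar, \emph{A Khovanov stable homotopy type},
J. Amer. Math. Soc. 27 (2014), arXiv:1112.3932.

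\bibitem{Raussen} M.~Raussen, \emph{Trace spaces in a pre-cubical complex},
Topology Appl. 156 (2009), 1718--1728.

\bibitem{Z0} K.~Ziemia\'nski, \emph{A cubical model for path spaces in
d-simplicial complexes}, Topology Appl. 159 (2012).

\bibitem{Z1} K.~Ziemia\'nski, \emph{Spaces of directed paths on pre-cubical
sets}, arXiv:1605.08305.

\bibitem{Z2} K.~Ziemia\'nski, \emph{Spaces of directed paths on pre-cubical sets
II}, arXiv:1901.05206.

\end{thebibliography}

\end{document}
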